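# A short proof of constant stretch for connected coordinated motion planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Keldenich, Kosfeld, Rieck and Scheffer proved that a connected swarm of unlabeled grid robots can be reconfigured, staying connected, in time linear in the bottleneck matching distance, provided that the start and the target have sufficiently large constant scale. We give a short proof. We split the robots into groups, let each group build one pipe, and pump the group through it. The only outside results used are König's edge-colouring theorem and Menger's theorem.

## 1. Introduction

A *cell* is a point of $\mathbb Z^2$. Two cells are *adjacent* if their Manhattan distance is 1. A *configuration* is a finite set of cells, each holding one unlabeled robot. In one *step*, every robot stays put or moves to an adjacent cell, so that no two robots end in the same cell and no two swap. A *schedule* is a sequence of steps. It is *stable* if all its configurations are connected. The reverse of a stable schedule is again one.

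For configurations $A,B$ of the same size, put

$$d=\min_{\pi}\ \max_{a\in A}\ \|a-\pi(a)\|_1,$$

where $\pi$ ranges over the bijections $A\to B$. Every schedule from $A$ to $B$ has at least $d$ steps.

**Theorem.** *Let $A$ and $B$ be connected configurations of $n$ robots, each a union of $400\times400$ squares, which may overlap. Then there is a stable schedule from $A$ to $B$ with $O(d)$ steps, where the implied constant is absolute. It can be computed in polynomial time.*

### Previous work

The main theorem of Fekete, Keldenich, Kosfeld, Rieck and Scheffer [1] says that there is a constant $c^*$ for which this conclusion holds whenever $A$ and $B$ have *scale* at least $c^*$. This means that each is a union of disjoint $c\times c$ squares for some $c\ge c^*$. They leave $c^*$ unspecified; their estimate for the first stage of the scaffold construction asks for $c\ge400$.

A configuration of scale at least 400 is a union of $400\times400$ squares. So the theorem above contains theirs, whether or not $A$ and $B$ overlap, and it gives their constant-factor approximation of the minimum number of steps.

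The proof in [1] uses tiles of side $\Theta(d)$, as Demaine et al. [3] did for the problem without connectivity. It has five parts:

1. build a scaffold on the tile boundaries, treating 25 classes of tiles in turn;
2. compact the contents of each tile into a monotone shape;
3. turn monotone shapes into canonical triangles along non-crossing paths;
4. split a flow between tiles into at most 28 subflows;
5. realize each subflow by arranging robots in subtiles and pushing them across tile walls.

The later extension to labeled robots [2] also rests on such tiles and scaffolds. I know of no simpler published proof.

### What is new

The contribution is the proof. It uses boxes of *constant* size. Such a box can be rearranged one robot at a time, so parts 2, 3 and 5 are not needed. One pumping lemma (Lemma 2) both builds the supporting structure and transports the robots. The new geometric ingredient is a choice of pipes with bounded overlap, obtained from one application of Menger's theorem (Lemma 4). No result of [1–3] is used.

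Several ideas come from [1]: pushing robots along a path, keeping tile boundaries occupied, taking the robot farthest from these boundaries, translating to create an overlap, and the overall plan of building, transporting and dismantling. Splitting a bipartite multigraph into matchings is a classical routing device (see [4]). Cutting a tour into pieces [5] and using flows for unlabeled robots [6] are also standard.

We use two textbook theorems [7, Chapters 9 and 20]. Both have polynomial-time algorithms.

**König's theorem.** The edges of a bipartite multigraph of maximum degree at most $K$ can be coloured with $K$ colours so that edges with a common end get different colours.

**Menger's theorem.** Let $I,J$ be sets of vertices in a finite digraph. If no set of fewer than $k$ vertices meets every path from $I$ to $J$, then there are $k$ vertex-disjoint paths from $I$ to $J$.

## 2. Pushing and pumping

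Suppose that a path of cells runs from an occupied cell $x$ to an empty cell $y$, and that all its cells except $y$ are occupied. Advancing every robot on the path by one cell is a single step, whose net effect is to replace $x$ by $y$. We call it a *push* from $x$ to $y$. Pushes along disjoint paths can be made in the same step.

We choose $x$ using the following observation.

> **(∗)** Let $S$ be a nonempty connected proper subset of a connected set $X$. Let $x\in X$ be farthest from $S$, with distances measured within $X$. Then $x\notin S$, and $X\setminus\{x\}$ is connected.

Indeed, a shortest path from any other cell to $S$ avoids $x$.

**Lemma 1 (one robot at a time).** *Let $X,Y$ be connected configurations of equal size that both contain a nonempty connected set $S$. There is a stable schedule from $X$ to $Y$ with at most $|Y\setminus S|$ steps that stays within $X\cup Y$ and keeps $S$ occupied.*

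*Proof.* If $S=Y$, then $X=Y$. Otherwise take $y\in Y\setminus S$ adjacent to $S$. If $y\notin X$, push from the cell $x$ given by (∗) to $y$. Add $y$ to $S$ and repeat. ∎

Put $b=200$ and cut $\mathbb Z^2$ into a grid of $b\times b$ *boxes*. Two boxes are adjacent if they share a side. The *frame* of a box consists of its

$$f=4b-4=796$$

boundary cells. A box is *occupied* if it holds a robot, and *framed* if its whole frame is occupied.

If $C$ is a connected configuration, then its occupied boxes form a connected set. Also, $C\cap Q$ is connected for every framed box $Q$, because a path cannot leave $Q$ without meeting the frame.

For bookkeeping, we give each box one *token* for each robot in it. A token belongs to a box, but is not tied to a particular cell or robot.

**Lemma 2 (pumping).** *Let $C$ be a connected configuration. Suppose that some tokens are sent along paths of boxes, one path per token, so that:*

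1. *every box of a path, except possibly its last box, is framed;*
2. *no box lies on more than $K$ of the paths;*
3. *afterwards no box has more than $b^2$ tokens, and no framed box has fewer than $f$.*

*Then a stable schedule of $K$ steps makes the number of robots in each box equal to its new number of tokens. No occupied frame cell becomes empty, and a box that gains robots has its frame filled first.*

*Proof.* Form the directed multigraph consisting of all arcs of the paths. Its in-degrees and out-degrees are at most $K$. The net number of tokens lost by a box $Q$ is $s(Q)=\operatorname{out}(Q)-\operatorname{in}(Q)$. Add loops at each vertex until the larger of its two degrees equals $K$.

Apply König's theorem with tails on one side and heads on the other. This colours the arcs with $K$ colours so that each box has at most one outgoing and one incoming arc of each colour. Each colour class therefore consists of disjoint paths and cycles. We ignore the cycles, including the loops.

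If $s(Q)\ge0$, then $Q$ has an outgoing arc in all $K$ colours and an incoming arc in exactly $K-s(Q)$ colours. So $Q$ starts exactly $s(Q)$ of the coloured paths and ends none. Symmetrically, if $s(Q)\le0$, then $Q$ ends exactly $-s(Q)$ of them and starts none.

We spend one step on each colour. For each path $Q_0,\dots,Q_r$ of that colour, we push from a cell $x\in Q_0$ to a cell $y\in Q_r$. By condition 1, the boxes $Q_0,\dots,Q_{r-1}$ are framed. By condition 3 and the count just made, $Q_0$ currently has more than $f$ robots and $Q_r$ has an empty cell. Choose the two cells as follows.

- Choose $x$ by applying (∗) to the occupied cells of $Q_0$, with $S$ its frame.
- If $Q_r$ is framed, let $y$ be an empty cell of $Q_r$ adjacent to an occupied cell of $Q_r$. Otherwise, walk around the frame of $Q_r$, starting next to $Q_{r-1}$, and let $y$ be the first empty cell.

Frames of adjacent boxes touch, so $x$ is joined to $y$ through occupied cells of $Q_0\cup\dots\cup Q_r$. The pushes of one colour use disjoint sets of boxes, and so can be made simultaneously.

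Deleting $x$ leaves the contents of $Q_0$ connected, and $x$ has no neighbour outside $Q_0$. Hence deleting all the cells $x$ leaves the configuration connected. Each $y$ is adjacent to a remaining cell, so the new configuration is connected. ∎

As a first application, we fit a configuration to the grid of boxes. Call a box *$t$-heavy* if it is framed and holds at least $t$ robots.

**Lemma 3 (preparation).** *If a connected configuration is a union of $400\times400$ squares, then a stable schedule of $35200$ steps turns it into one whose occupied boxes are all $4400$-heavy.*

*Proof.* Let $f\le t\le b^2/3$. Any box can be made $t$-heavy by adding at most $t$ robots, frame first. So a $3t$-heavy box can supply two neighbours and remain $t$-heavy. By Lemma 2, in $2t$ steps we can therefore make the left and right neighbours of all $3t$-heavy boxes $t$-heavy. Here each box in need receives just what it needs, from a single neighbour.

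Do this with $t=13200$. Then do the same for upper and lower neighbours with $t=4400$. Now every box that received robots is $4400$-heavy. So is every box in the $3\times3$ block centred at an initially full box. These blocks cover all initially occupied boxes, because a $2b\times2b$ square contains a box and lies in the block centred at that box. ∎

## 3. Choosing the pipes

We next split $A$ and $B$ into groups, pair up the groups, and give each pair a small connected *territory* of boxes. No robot moves in this section.

**Lemma 4 (territories).** *Let $A,B$ be connected configurations of $n$ robots in which every occupied box holds at least $4400$ robots. Let $D\ge4$ be an integer, and let $\pi:A\to B$ be a bijection with $\|a-\pi(a)\|_1\le D$ for all $a$. Put $L=b^2D$ and $k=\lceil n/L\rceil$, and suppose that $n\ge10L$.*

*Then $A$ and $B$ can be partitioned into groups $A_1,\dots,A_k$ and $B_1,\dots,B_k$, each of size between $0.9L$ and $L$, and there are connected sets of boxes $T_1,\dots,T_k$, such that:*

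- *(a) $A_i$ lies in a connected set $P_i\subseteq T_i$ of boxes occupied in $A$, and $B_i$ lies in a connected set $P_i'\subseteq T_i$ of boxes occupied in $B$;*
- *(b) each $T_i$ has at most $44D$ boxes;*
- *(c) each box belongs to at most $46$ of the $T_i$.*

*Proof.* **Groups.** Run a depth-first search on the occupied boxes of $A$. List half the robots of a box, rounded down, when the search first enters it, and list the rest when the search finishes it. Each of these *batches* has at least 2200 robots. Cut the list into $k$ consecutive groups $A_i$ whose sizes differ by at most one. The sizes lie between $0.9L$ and $L$, because $(k-1)L<n\le kL$ and $k\ge10$.

Let $P_i$ consist of the boxes that meet $A_i$, together with their parents in the search tree. Apart from the two batches of the root, the batches correspond, in order, to the moves of the search between a box and its parent. So if $A_i$ meets $j$ batches, then $P_i$ is the vertex set of a walk with at most $j$ moves. Since $j\le L/2200+2$, the set $P_i$ is connected and

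$$|P_i|\le L/2200+3\le19D.$$

A batch is smaller than a group, so it meets at most two groups. Thus a box meets at most four groups. A box belongs to $P_i$ only if it or one of its four neighbours meets $A_i$. Hence each box belongs to at most 20 of the $P_i$.

Define $B_i$ and $P_i'$ from $B$ in the same way.

**Pipes.** Cut every row of boxes into *horizontal segments* of $D$ boxes, and every column of boxes into *vertical segments* of $D$ boxes. A segment has exactly $L$ cells. Form a digraph with four layers as the union, over all $a\in A$, of the paths

$$\text{group of }a\ \to\ \text{horizontal segment of }a\ \to\ \text{vertical segment of }\pi(a)\ \to\ \text{group of }\pi(a).$$

Every vertex lies on at most $L$ of these $n$ paths. Since $(k-1)L<n$, no set of fewer than $k$ vertices meets them all. By Menger's theorem there are $k$ disjoint paths from the first layer to the last. Renumber the pairs $(B_i,P_i')$ so that these paths are

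$$A_i\to H_i\to V_i\to B_i\qquad(1\le i\le k).$$

Extend $H_i$ and $V_i$ by $D$ boxes at both ends, obtaining $H_i^+$ and $V_i^+$. Put

$$T_i=P_i\cup H_i^+\cup V_i^+\cup P_i'.$$

The first arc shows that $P_i$ meets $H_i$, and the last arc shows that $V_i$ meets $P_i'$. The middle arc gives boxes in $H_i$ and $V_i$ whose positions $(u,v)$ and $(u',v')$ in the grid of boxes satisfy $|u-u'|\le D$ and $|v-v'|\le D$. So $H_i^+$ and $V_i^+$ cross at $(u',v)$, and $T_i$ is connected.

The set $T_i$ has at most $19D+3D+3D+19D=44D$ boxes. The $H_i$ are distinct, so each box lies in at most three of the $H_i^+$. The same holds for the $V_i^+$. Hence each box lies in at most $20+3+3+20=46$ territories. ∎

## 4. Proof of the theorem

If $d=0$ there is nothing to do, so assume $d\ge1$. Apply Lemma 3 to both $A$ and $B$. Since schedules can be reversed, it suffices to join the two results, which we again call $A$ and $B$. All their occupied boxes are $4400$-heavy, and some bijection between them moves no robot farther than

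$$D=d+70400=O(d).$$

Put $L=b^2D$. If $n<10L$, translate $A$ for at most $D$ steps until it shares a cell with $B$. Lemma 1 then finishes in at most $n=O(D)$ steps.

So assume $n\ge10L$. Take the groups and territories of Lemma 4, and let $U=T_1\cup\dots\cup T_k$.

### Building the pipes

Give each robot of $A_i$ a token with label $i$. Call the token *spare* if the robot is not on a frame. We have

$$f\,|T_i|\le796\cdot44D<36000D=0.9L\le|A_i|.$$

At most $f|P_i|$ robots of $A_i$ are on frames. So group $i$ has at least $f$ spare tokens for each box of $T_i\setminus P_i$.

We proceed in rounds, keeping every occupied box framed. In a round, each group $i$ whose territory still contains an empty box picks one that is nearest to $P_i$ within $T_i$. This box can be reached from anywhere in $P_i$ through framed boxes of $T_i$. The group sends $f$ unused spare tokens to it along such paths. If several groups pick the same box, only one of them sends tokens. A group pays only for boxes of $T_i\setminus P_i$, and at most once for each, so it never runs out.

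Each picked box gets exactly $f$ tokens. No framed box drops below $f$ tokens, because only unused spare tokens move. By (c), each box lies on at most $46f$ paths. So Lemma 2 carries out the round in $46f$ steps, and all picked boxes become framed.

After at most $44D$ rounds we reach a connected configuration $X$ whose occupied boxes are exactly those of $U$, all of them framed. In particular, $U$ is connected. The $|A_i|$ tokens with label $i$ are still in $T_i$.

The same procedure, started from $B$, gives a connected configuration $Y$. Its occupied boxes are also exactly those of $U$, all framed, and its $|B_i|$ tokens with label $i$ lie in $T_i$. It remains to get from $X$ to $Y$.

### Pumping the groups

For each $i$, pair $\min(|A_i|,|B_i|)$ tokens of $X$ with label $i$ with tokens of $Y$ with label $i$. Send each of them to its partner's box along a path in $T_i$. The number of unpaired tokens of $X$ is

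$$\sum_i\max(0,\,|A_i|-|B_i|)\ \le\ \sum_i\,(L-|B_i|)\ =\ kL-n\ <\ L.$$

Pair these arbitrarily with the remaining tokens of $Y$, and send them to their partners' boxes along any paths in $U$.

Each box lies on at most $46L+L$ paths. Each box of $U$ ends with as many tokens as it has in $Y$, a number between $f$ and $b^2$. By Lemma 2, in $47L$ steps we reach a connected configuration $X'$ in which all boxes of $U$ are framed and $|X'\cap Q|=|Y\cap Q|$ for every box $Q$.

### Finishing

In all boxes $Q\in U$ simultaneously, apply Lemma 1 to $X'\cap Q$ and $Y\cap Q$, with $S$ the frame of $Q$. This reaches $Y$ in at most $b^2$ steps. The schedule is stable, because $U$ is connected and the contents of each box stay connected and include its frame. Finally, reverse the schedule from $B$ to $Y$.

Including the preparation, the number of steps is at most

$$70400+2\cdot44D\cdot46f+47b^2D+b^2=O(d).$$

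The construction needs only a bottleneck matching, graph searches, one disjoint-paths computation and bipartite edge colourings. When $n\ge10L$ we have $D\le n$, so the number and the sizes of these computations are polynomial in $n$. When $n<10L$, the schedule consists of one rigid translation, described by its vector, and $O(n)$ further steps. In both cases it is computed in polynomial time. ∎

**Remark.** The constant in $O(d)$ is large, and I have not tried to reduce it. The question in [1] of whether constant stretch is possible at very small scale is not addressed here.
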